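\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\P{{\mathbb P}}
\def\bfc{{\mathbf c}}\def\bft{{\mathbf t}}\def\bfu{{\mathbf u}}
\def\bfx{{\mathbf x}}\def\bfy{{\mathbf y}}\def\bfz{{\mathbf z}}
\def\bfX{{\mathbf X}}
\def\bfmu{{\boldsymbol\mu}}\def\bfxi{{\boldsymbol\xi}}
\def\grS{{\mathfrak S}}\def\grJ{{\mathfrak J}}\def\grM{{\mathfrak M}}
\def\gra{{\mathfrak a}}
\def\eps{\varepsilon}\def\lam{\lambda}\def\Lam{\Lambda}
\def\d{{\,{\rm d}}}

\begin{document}
\title[A secondary term for cubic hypersurfaces]
{A secondary term in Manin's conjecture for smooth cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth cubic hypersurfaces over $\Q$ on which the smoothed number
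of rational points of anticanonical height $B$ is
$c_1B+c_2B^{2/3}+O(B^{2/3-\delta})$ with $c_2>0$. The second term comes from an
Eckardt point. Hence Swinnerton-Dyer's prediction of a square-root error term
does not extend to cubic forms in many variables, which answers a question of
Schindler. The new term lies below the limit of Weyl differencing. To detect it
we exhibit non-singular cubic forms whose exponential sums have minor arc
exponent less than $2/3$ per variable, in place of $3/4$. We also show that
square-root cancellation fails for diagonal forms of every degree $d\geq3$.
\end{abstract}
\maketitle

\section{Introduction}
Let $F\in\Z[X_1,\ldots,X_n]$ be a non-singular form of degree $d$. For a
Schwartz function $w$ on $\R^n$ put
\[
N_w(P)=\sum_{\bfX\in\Z^n,\ F(\bfX)=0}w(\bfX/P).
\]
When $n$ is large in terms of $d$, the method of Birch \cite{Bir} gives
\[
N_w(P)=\grS\,\grJ(w)P^{n-d}+E_w(P),
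\]
where $\grS$ and $\grJ(w)$ are the singular series and the singular integral,
and $E_w(P)$ is of smaller order. This paper is about the true size of $E_w(P)$.

If $w$ is replaced by the indicator function of a box, then the faces of the box
produce further terms. These were found by Vaughan and Wooley \cite{VW} in
Waring's problem and by Schindler \cite{Sch} for general forms. Schindler
observes that they all disappear for smooth weights. She also recalls the
conjecture of Swinnerton-Dyer \cite{SD} that Manin's formula for a smooth cubic
surface holds with a square-root error and no lower order terms, and raises the
same question for cubic forms in many variables. With a sharp cut-off the
counting function has jumps far larger than the square root of the main term.
So the substance of the question is whether $E_w(P)\ll P^{n/2+O(1)}$ for
smooth $w$.

For quadratic forms this holds \cite{HB96}, and secondary terms of about this
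size were computed by Getz \cite{Getz} and Tran \cite{Tran}. For cubic forms,
Weyl differencing and the delta method lead at best to $P^{3n/4+O(1)}$. The
Riemann hypothesis for Hasse--Weil $L$-functions, as used in \cite{HB98},
affects only the $O(1)$. We know of no earlier family of non-singular cubic forms
for which the constant $3/4$ has been lowered. Our main result shows that the
answer to the question is no.

\begin{theorem}\label{thm1}
There are arbitrarily large $n$ and non-singular cubic forms
$F\in\Z[X_1,\ldots,X_n]$ such that, for every Schwartz function $w$ and $P\geq1$,
\begin{equation}\label{main}
N_w(P)=\grS\,\grJ(w)P^{n-3}+\grS'\grJ'(w)P^{\frac23(n-3)}
+O\big(P^{\frac23(n-3)-\frac17}\big).
\end{equation}
Here $\grS$ and $\grS'$ are positive Euler products, and $\grJ(w)$ and
$\grJ'(w)$ are positive for $w(\bfX)=\exp(-\pi\|\bfX\|_2^2)$.
\end{theorem}

The forms are given in (\ref{defG}) and (\ref{defF}), and the new constants in
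(\ref{defS}) and (\ref{defJ}). Let $X\subset\P^{n-1}$ be the hypersurface $F=0$.
If $x\in X(\Q)$ is represented by a primitive vector $\bfX\in\Z^n$, then
$H(x)=\|\bfX\|_2^{n-3}$ is its anticanonical height.

\begin{theorem}\label{thm2}
Let $F$ be as in Theorem \ref{thm1} and let $\delta=1/(7n-21)$. The height zeta
function $Z_X(s)=\sum_{x\in X(\Q)}H(x)^{-s}$ continues meromorphically to
$\Re s>2/3-\delta$. Its only poles there are simple poles at $1$ and $2/3$,
with positive residues $c_1$ and $c_2$. For $\phi\in C_c^\infty(0,\infty)$ with
Mellin transform $\widetilde\phi$ one has
\[
\sum_{x\in X(\Q)}\phi(H(x)/B)=c_1\widetilde\phi(1)B
+c_2\widetilde\phi(\tfrac23)B^{2/3}+O(B^{2/3-\delta}).
\]
\end{theorem}

To see a term of this size one has to go well beyond the exponent $3/4$. The
estimates which achieve this also give the following result.

\begin{theorem}\label{thm3}
There is an absolute constant $\delta_0>0$ with the following property. For
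arbitrarily large $m$ there is a non-singular cubic form
$G\in\Z[u_1,\ldots,u_m]$ such that, for $w\in C_c^\infty(\R^m)$ and uniformly in
$k\in\Z$,
\[
\sum_{G(\bfu)=k}w(\bfu/P)=\grS_G(k)\grJ_{G,w}(kP^{-3})P^{m-3}
+O\big(P^{(\frac23-\delta_0)m}\big),
\]
with the usual singular series and singular integral.
\end{theorem}

For diagonal forms we cannot isolate a secondary term, but positivity gives a
lower bound in every degree. When $d=3$ it has the order of the second term in
(\ref{main}), up to a logarithm.

\begin{theorem}\label{thm4}
Let $d\geq3$, let $n=2k$ be sufficiently large in terms of $d$, and let
$F=X_1^d+\ldots+X_k^d-X_{k+1}^d-\ldots-X_n^d$. For
$w(\bfX)=\exp(-\pi\|\bfX\|_2^2)$ and all large $P$ one has
\[
E_w(P)\gg P^{\,n-d-(n-3)/d}/\log P.
\]
\end{theorem}

The forms in Theorem \ref{thm1} have the shape $G(\bfu)+G(\bfu')+t_1^3+t_2^3$.
The hyperplane $t_1+t_2=0$ meets $X$ in a cone, whose vertex is an Eckardt
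point. Near that point, at every place, $t_1+t_2$ is distributed on $X$ like a
cubic form in $n-2$ variables. Its Fourier coefficient at a fraction whose
denominator $q$ is a cube is therefore as large as $q^{-(n-2)/3}$. There are
about $P^{1/3}$ cubes $q\asymp P$, and together they produce the second term in
(\ref{main}).

This is an arithmetic counterpart of the effect of flat boundary points in
lattice point problems, found by Randol \cite{Ran}. The principle that
frequencies on the dual variety can yield main terms appears in
\cite{HB98,Getz,Wang} and, for a singular cubic fourfold, in \cite{BMW}. Poles
of height zeta functions at fractional points are known for the singular toric
cubic surface \cite{BSD}.

The main new ingredient is the design of $G$. Once about a third of the variables
are fixed, most of the others are linked in a chain. The sum over the chain is a
matrix coefficient of a product of operators, each of which is bounded by the
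large sieve. The cubes needed to make $G$ non-singular act as unitary diagonal
operators and cost nothing. This gives essentially the exponent $2/3$, and two
further groups of terms in $G$ take us below it.

Theorems \ref{thm1}--\ref{thm3} concern special forms in a very large number of
variables. They do not improve Weyl's inequality for a single cube, and they
prove nothing about cubic surfaces. Since the exponent $2/3$ does not depend on
the dimension, they do suggest testing Swinnerton-Dyer's conjecture on surfaces
with a rational Eckardt point.

Section 2 defines the forms. Section 3 treats the minor arcs. Section 4 contains
bounds for oscillatory integrals, which are applied to the major arcs in
section 5. The singular series and singular integral are studied in sections 6
and 7. Theorems \ref{thm1}--\ref{thm3} are proved in section 8, and
Theorem \ref{thm4} in section 9.

\section{Notation and preliminaries}
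We write $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\Z$. The
size $|\bfu|$ of a vector is the maximum of the sizes of its coordinates. The
letter $\eps$ denotes an arbitrarily small positive number. Fix
\[
\kappa=10^{-4},\qquad \gamma=10^{-6},\qquad \eta=10^{-8},
\qquad\delta_0=\eta^2/60.
\]
Let $h$ be an even integer exceeding a suitable absolute constant, and set
\[
b=8h,\qquad m=3b+h+1,\qquad n=2m+2,\qquad \nu=2m/3.
\]

Write $\bfu=(u_1,\ldots,u_m)=(\bfx,\bfy,\bfz)$, where
$\bfx=(x_0,\ldots,x_{2b})$, $\bfy=(y_1,\ldots,y_h)$ and $\bfz=(z_1,\ldots,z_b)$.
Put $\bfz'=(z_{2h+1},\ldots,z_{3h})$ and $\bfz''=(z_{3h+1},\ldots,z_{4h})$.
Choose integral linear forms $L_1(\bfz),\ldots,L_{2b}(\bfz)$ and an $h\times h$
matrix $M(\bfx,\bfy)$ of integral linear forms such that
\begin{itemize}
\item[(A)] any $b$ of the forms $z_1,\ldots,z_b,L_1,\ldots,L_{2b}$ are linearly
independent;
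\item[(B)] $M(\bfx,\bfy)$ has rank at least $h/2$ for all complex
$(\bfx,\bfy)\neq\mathbf0$.
\end{itemize}
General choices will do. For (B), note that the matrices of rank less than $h/2$
form a cone of codimension $(h/2+1)^2\geq17h+1$. Define
\begin{equation}\label{defG}
G(\bfu)=T\sum_{i=1}^mu_i^3+\sum_{k=1}^{2b}L_k(\bfz)x_{k-1}x_k
+\sum_{l=1}^hy_lz_lz_{h+l}+(\bfz')^{t}M(\bfx,\bfy)\bfz''.
\end{equation}
The discriminant of $G$ is a non-zero polynomial in $T$. We fix a positive
integer $T$ for which $G$ is non-singular, and set
\begin{equation}\label{defF}
F(\bfu,\bfu',t_1,t_2)=G(\bfu)+G(\bfu')+t_1^3+t_2^3.
\end{equation}
Then $F$ is non-singular. The variable $y_l$ enters $G$ only through
$Ty_l^3+y_lQ_l(\bfz)$, where $Q_l(\bfz)-z_lz_{h+l}$ depends only on $\bfz'$ and
$\bfz''$.

Until section 7 we use product weights $W(\bfu)=\prod W_i(u_i)$, with $W_i$
smooth and supported in $[-1,1]$. Implied constants may depend on $G$ and
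$\eps$, and they depend polynomially on the suprema of finitely many derivatives
of the $W_i$. By expanding in a Fourier series, an estimate for a quantity linear
in the weight then extends to all smooth weights supported in
$|\bfu|\leq1/2$, with a constant bounded by a $C^N$ norm of the weight.

Let $v$ be a place of $\Q$. Put $\psi_\infty(t)=e(t)$ and $\psi_p(t)=e(\{t\}_p)$,
where $\{t\}_p$ is the $p$-adic fractional part. At $v=p$ we give $\Z_p$
measure $1$ and interpret each $W_i$ as its indicator function. Define
\begin{align*}
I_v(\lam,\bfmu)&=\int_{\Q_v^m}W(\bfu)\psi_v(\lam G(\bfu)+\bfmu\cdot\bfu)\d\bfu,\\
A_v(\lam,\mu)&=\int_{\Q_v}W_i(t)\psi_v(\lam t^3+\mu t)\d t,
\end{align*}
suppressing the index $i$. Put $I_v(\lam)=I_v(\lam,\mathbf0)$ and
$\Lam=\max(1,|\lam|_v)$. We omit the subscript from $|\cdot|_v$ when the place is
clear. \emph{All implied constants are independent of $v$}, so that their product
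over the primes dividing $q$ is $O(q^\eps)$. A prime is called \emph{good} if it
does not divide $6T$ and $G$ is non-singular modulo $p$.

\begin{lemma}\label{airy}
One has $A_v(\lam,\mu)\ll\Lam^{-1/3+\eps}$ and
$\int_{\Q_v}|A_v(\lam,\mu)|^4\d\mu\ll\Lam^{-1+\eps}$. Moreover
$A_p(\lam,\mu)=0$ if $|\mu|>\Lam$.
\end{lemma}
\begin{proof}
The last claim follows on translating $t$ by elements of size at most $p/|\mu|$.
The first is van der Corput's lemma at $\infty$, and Hua's bound
\cite[Theorem 7.1]{Vau} at $p$. By Plancherel's theorem the fourth moment is the
integral over $t,r_1,r_2$ of the second multiplicative difference of
$W_i(t)\psi_v(\lam t^3)$ with steps $r_1,r_2$. The phase is linear in $t$ with
coefficient $6\lam r_1r_2$. So the fourth moment is
\[
\ll\iint_{|r_1|,|r_2|\ll1}\min(1,|\lam r_1r_2|^{-1})\d r_1\d r_2
\ll\Lam^{-1+\eps}.\qedhere
\]
\end{proof}

\begin{lemma}\label{pure}
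One has $I_v(\lam)\ll\Lam^{-m/3}$. If $p$ is good and $\Lam=p^j$, then
$I_p(\lam)=\Lam^{-m/3}$ for $3\mid j$, and $I_p(\lam)\ll\Lam^{-m/3}p^{-m/6}$
otherwise.
\end{lemma}
\begin{proof}
At $\infty$, integrate by parts on the dyadic shells outside
$|\bfu|\leq\Lam^{-1/3}$, using $|\nabla G(\bfu)|\gg|\bfu|^2$. At $p$, the
primitive vectors contribute nothing if $p$ is good and $j\geq2$, or if $j$ is
large. In these cases $I_p(\lam)=p^{-m}I_p(p^3\lam)$. For good $p$ and $j=1$,
Deligne's theorem \cite[Th\'eor\`eme 8.4]{Del} gives $I_p(\lam)\ll p^{-m/2}$.
\end{proof}

\section{Minor arc estimates}
Let $S(\alpha)=\sum_{\bfu\in\Z^m}W(\bfu/P)e(\alpha G(\bfu))$. For
$\alpha=a/q+\lam P^{-3}$ with $(a,q)=1$ we put
\[
R=q\max(1,|\lam|).
\]
The major arcs $\grM\subset\R/\Z$ consist of those $\alpha$ which have such a
representation with $R\leq P^{1+\eta}$. For large $P$ the arcs are disjoint.

In this section we fix $\alpha\notin\grM$. By Dirichlet's theorem it has a
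representation with $R=P^{1+\theta}$ and $\eta<\theta\leq1/2$. There are also
coprime $a_1,q_1$ with
\begin{equation}\label{q1}
|\alpha-a_1/q_1|\leq q_1^{-2},\qquad P^{1+\theta}\ll q_1\ll P^{2-\theta}.
\end{equation}
Indeed, if $R=q$ take $q_1=q$. Otherwise put $\beta=|q\alpha-a|=RP^{-3}$, and
choose $q_1\leq2/\beta$ with $|q_1\alpha-a_1|\leq\beta/2$. Then
$1\leq|aq_1-a_1q|\leq q_1\beta+1/2$, so that $q_1\asymp1/\beta$.

For $k\in\Z$ define
\[
\varrho(k)=\sharp\{r\in\Z:|r|\leq2P,\ \|\alpha kr\|\leq1/P\}.
\]
An arc of length $1/P$ contains at most $\varrho(k)$ of the points $\alpha kr$
with $|r|\leq P$. Hence the large sieve gives
\begin{equation}\label{sieve}
\sum_{|r|\leq P}\Big|\sum_{|t|\leq2P}c_te(\alpha krt)\Big|^2
\ll P\varrho(k)\sum_t|c_t|^2.
\end{equation}

\begin{lemma}\label{mult}
For $0<|k|\ll P$ one has $\varrho(k)\ll P^{1-\theta}$. Moreover
\[
\sum_{0<|k|\ll P}\varrho(k)^{1/(1-\theta)}\ll P^{1+\eps}.
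\]
\end{lemma}
\begin{proof}
The number $\varrho(k)$ counts integer points in a symmetric parallelogram of
area $8$. If $\varrho(k)\geq Y>18$, then these points are collinear by Pick's
theorem, so they are multiples of one point. Hence $k$ divides an integer $l$
with
\[
1\leq l\ll P^2/Y,\qquad \|\alpha l\|\ll1/(PY).
\]
Either $l\geq q_1/2$ or $\|\alpha l\|\geq1/(2q_1)$. In both cases (\ref{q1})
gives $Y\ll P^{1-\theta}$. Splitting into intervals of length $q_1$, we see that
the number of possible $l$ is
\[
\ll\Big(\frac{P^2}{Yq_1}+1\Big)\Big(\frac{q_1}{PY}+1\Big)
\ll\frac P{Y^2}+\frac{P^{1-\theta}}Y\ll PY^{-1/(1-\theta)}.
\]
Now apply the divisor bound and sum over dyadic $Y$.
\end{proof}

\begin{lemma}\label{weyl}
Let $f(\beta)=\sum_tW_i(t/P)e(\alpha Tt^3+\beta t)$. Uniformly in $\beta$,
\begin{gather}
f(\beta)\ll P^\eps\min\big(P^{3/4},P^{2/3+2\theta/3}\big),\label{sup}\\
\Big(P^{-2}\sum_{|k|,|r|\leq P}|f(\alpha kr+\beta)|^{1/\theta}\Big)^\theta
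\ll P^{2/3-\theta^2/2+\eps}.\label{moment}
\end{gather}
\end{lemma}
\begin{proof}
Orthogonality, partial summation, the divisor bound and (\ref{q1}) give
\[
\int_0^1|f(\beta)|^4\d\beta\ll
\sum_{|r_1|,|r_2|\leq2P}\min(P,\|6T\alpha r_1r_2\|^{-1})\ll P^{2+\eps}.
\]
Since $f^2$ is a trigonometric polynomial of length $O(P)$, this implies
$f\ll P^{3/4+\eps}$. By Poisson summation,
\[
f(\beta)=P\sum_{c\in\Z}A_\infty\big(T\lam,P(\beta-c/q)\big)
\prod_{p\mid q}A_p(Ta/q,c/q).
\]
Integration by parts leaves $O(RP^{-1+\eps})$ values of $c$. Each summand is
$O(R^{-1/3+\eps})$ by Lemma \ref{airy}. This proves (\ref{sup}).

Lemma \ref{mult} and $\varrho(0)\ll P$ give
$\sum_{|k|\leq P}\varrho(k)\ll P^{1+\eps}$. On applying (\ref{sieve}) to $f^2$,
we find that the mean of $|f(\alpha kr+\beta)|^4$ over $k,r$ is
$O(P^{2+\eps})$. If $\theta\geq1/4$, the left side of (\ref{moment}) is therefore
$O(P^{1/2+\eps})$, which suffices. If $\theta<1/4$, then by (\ref{sup}) it is
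\[
\ll P^{2\theta+\eps}\big(P^{2/3+2\theta/3}\big)^{1-4\theta}
=P^{2/3-8\theta^2/3+\eps}.\qedhere
\]
\end{proof}

\begin{lemma}\label{minor}
For $\alpha\notin\grM$ one has $S(\alpha)\ll P^{(2/3-\delta_0)m}$.
\end{lemma}
\begin{proof}
Fix $\bfz$. The sum over $\bfx$ has the form
\[
\sum_{\bfx}\prod_{k=0}^{2b}a_k(x_k)\prod_{k=1}^{2b}
e(\alpha L_k(\bfz)x_{k-1}x_k),
\]
with $a_k$ bounded and supported in $[-P,P]$. It is obtained by applying to $a_0$
the matrices $(e(\alpha L_k(\bfz)rt))_{r,t}$, alternately with bounded diagonal
matrices, and pairing with $a_{2b}$. By (\ref{sieve}) it is
$\ll P^{b+1}\prod_k\varrho(L_k(\bfz))^{1/2}$. The sum over $\bfy$ has modulus
$\Psi(\bfz)=\prod_l|f(\alpha Q_l(\bfz))|$, where the weight in $f$ depends on $l$.

For $\bfz=\mathbf0$ the sum over $\bfx,\bfy$ factorises, and by (\ref{sup}) it is
$O(P^{\frac34(17h+1)+\eps})$. This is acceptable, as $m=25h+1$.

We sort the other $\bfz$ according to the set $K=\{k:L_k(\bfz)=0\}$. By (A) its
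cardinality $i$ is less than $b$. Fix $K$, and let $\sum'$ run over the
corresponding $\bfz$ with $|\bfz|\leq P$. Split the indices outside $K$ into sets
$K_0,K_1,K_2$ of sizes $i,b-i,b-i$. By Lemma \ref{mult},
\[
\prod_k\varrho(L_k(\bfz))^{1/2}\ll P^{i-\theta i/2}\,\Pi(\bfz),\qquad
\Pi(\bfz)=\prod_{k\in K_1\cup K_2}\varrho(L_k(\bfz))^{1/2}.
\]
By (A), the values $L_k(\bfz)$ with $k\in K_1$ determine $\bfz$, and so do those
with $k\in K_2$. These values are non-zero. Cauchy's inequality and
Lemma \ref{mult} thus give $\sum'\Pi(\bfz)^{1/(1-\theta)}\ll P^{b-i+\eps}$.

If $i\leq4h$, then by (A) the coordinates $z_1,\ldots,z_{b-i}$ determine $\bfz$,
and they include $z_1,\ldots,z_{4h}$. We sum first over the pairs
$(z_l,z_{h+l})$ and apply (\ref{moment}). If $i>4h$ we apply (\ref{sup}) instead.
The result is
\[
\Big(P^{i-b}{\sum}'\Psi(\bfz)^{1/\theta}\Big)^\theta\ll
\begin{cases}
P^{2h/3-\theta^2h/2+\eps}&\text{if }i\leq4h,\\
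P^{2h/3+2\theta h/3+\eps}&\text{if }i>4h.
\end{cases}
\]
In the second case we also have the factor $P^{-\theta i/2}\leq P^{-2\theta h}$.
So in both cases H\"older's inequality shows that $K$ contributes
\[
\ll P^{2b+1+2h/3-\theta^2h/2+\eps}=P^{2m/3+1/3-\theta^2h/2+\eps}.
\]
The lemma follows, since $\theta>\eta$, $m\leq26h$ and $h$ is large.
\end{proof}

\section{Oscillatory integrals}
On the major arcs we need to know that a large linear phase makes $I_v$ much
smaller than the bound in Lemma \ref{pure}. We begin with a stationary phase
estimate.

Put $K_p=|6T|_p^{-1}$, and let $K_\infty$ be sufficiently large in terms of $G$.
By a \emph{block of size $\tau$} we mean the indicator function of $|t|=\tau$
when $v=p$. When $v=\infty$ we mean a smooth function supported in
$\tau/2\leq|t|\leq2\tau$ whose $i$th derivative is $O_i(\tau^{-i})$.

\begin{lemma}\label{stat}
Suppose that $|\lam|=\Lam$ and $\Lam Z^3\geq1$. Let $\chi_1,\ldots,\chi_r$, with
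$r\leq m$, be blocks of sizes $\tau_j>K_vZ$. Let
\[
\phi(\bft)=\lam T\sum_jt_j^3+\lam\sum_{i<j}e_{ij}t_it_j+\sum_j\mu_jt_j,
\]
where each $e_{ij}$ is zero or of the form $L_k(\bfz)$ with $|\bfz|\leq Z$. Then
\[
\int\psi_v(\phi(\bft))\prod_j\chi_j(t_j)\d\bft\ll\prod_j(\Lam\tau_j)^{-1/2}.
\]
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the region $|t_j|=\tau_j$ if $v=p$, and
$\tau_j/4\leq|t_j|\leq4\tau_j$ if $v=\infty$. On $\mathcal D$ the Hessian of
$\phi$ is diagonally dominant, so its determinant has size
$\gg\prod\Lam\tau_j$. By B\'ezout's theorem $\nabla\phi$ is at most
$2^r$-to-one there. Thus for non-negative functions $g_j$ we have
\begin{equation}\label{jac}
\int_{\mathcal D}\prod_jg_j(\partial_j\phi)\d\bft
\ll\prod_j\Big((\Lam\tau_j)^{-1}\int_{\Q_v}g_j\Big).
\end{equation}

Let $v=\infty$ and $\rho_j=(\Lam\tau_j)^{-1/2}\leq\tau_j$. Replace $t_j$ by
$t_j+\rho_js_j$, and average over $|s_j|\leq1/4$ against a fixed smooth
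function. As a function of $\mathbf s$, the phase has linear coefficients
$\rho_j\partial_j\phi(\bft)$ and bounded higher coefficients, and the amplitude
has bounded derivatives. So the average is
$\ll\prod(1+\rho_j|\partial_j\phi|)^{-2}$, and (\ref{jac}) gives the claim. For
the finitely many $p\mid6T$ we argue in the same way, with shifts of size at most
$\rho_j$. The phase is then linear in the shifts modulo $\Z_p$.

Now let $p\nmid6T$. Choose a power $\rho_j$ of $p$ such that
$\omega_j=\Lam\tau_j\rho_j^2\in\{1,p\}$. Since $\Lam\tau_j^3\geq p$, we have
$\rho_j\leq\tau_j$, with equality only if $\omega_j=p$. Partition $\mathcal D$
into its intersections with products of balls of radii $\rho_j$. We have
$\Lam|e_{ij}|\rho_i\rho_j<p$, so this quantity is at most $1$. Hence the average
of $\psi_p(\phi)$ over the cell containing $\bft$ is, up to a unimodular factor,
the product over $j$ of the averages of
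\[
\psi_p\big(\partial_j\phi(\bft)s+3\lam Tt_js^2+\lam Ts^3\big)
\quad\text{over }|s|\leq\rho_j,\ |t_j+s|=\tau_j.
\]
Translating $s$ by elements of size at most $\rho_j/\omega_j$ shows that the
$j$th average vanishes unless $|\partial_j\phi|\leq\omega_j/\rho_j$. If this
holds and $\omega_j=p$, we have the exponential sum of a quadratic or cubic
polynomial over $\mathbb F_p$, with at most one term omitted. By Weil's bound the
average is $O(\omega_j^{-1/2})$. Now (\ref{jac}) bounds the integral by
\[
\ll\prod_j\omega_j^{1/2}(\Lam\tau_j\rho_j)^{-1}
=\prod_j(\Lam\tau_j)^{-1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{local}
For all $v$, $\lam$ and $\bfmu$ one has $I_v(\lam,\bfmu)\ll\Lam^{-m/3+1}$. If
$|\bfmu|\geq\Lam^{9/10}$, then $I_v(\lam,\bfmu)\ll\Lam^{-m/3-\gamma m}$.
\end{lemma}
\begin{proof}
We may assume that $\Lam$ exceeds a large constant. If $v=p$ and $\Lam=p$, then
the integral vanishes for $|\bfmu|>p$, and is $O(p^{-m/2})$ otherwise by
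Deligne's theorem. So we assume $\Lam\geq p^2$ at finite places.

For an invertible matrix $N$, Plancherel's theorem gives
\begin{equation}\label{planch}
\Big|\iint a(\mathbf s)a'(\bft)\psi_v(\mathbf s^tN\bft)\d\mathbf s\d\bft\Big|
\leq|\det N|^{-1/2}\|a\|_2\|a'\|_2.
\end{equation}
Fix $\bfz$. Composing operators as in Lemma \ref{minor}, we see that the integral
over $\bfx$ is $O(\Omega(\bfz))$, while the integral over $\bfy$ has modulus
$\Psi(\bfz)$, where now
\[
\Omega(\bfz)=\prod_{k=1}^{2b}\min(1,|\lam L_k(\bfz)|^{-1/2}),\qquad
\Psi(\bfz)=\prod_{l=1}^h|A_v(T\lam,\mu_{2b+1+l}+\lam Q_l(\bfz))|.
\]
Split the $L_k$ into two sets of $b$ forms. Cauchy's inequality and (A) give
$\int_{|\bfz|\leq1}\Omega\ll\Lam^{-b+\eps}$. Also $\Psi\ll\Lam^{-h/3+\eps}$ by
Lemma \ref{airy}. As $b+h/3=(m-1)/3$, the first claim follows.

For the second claim put $Z=\Lam^{-1/3+\kappa}$. We split the integral into the
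parts $|\bfz|\leq Z$ and $|\bfz|\gg Z$. At $\infty$ we do this with a product of
smooth cut-offs in the variables $z_i$.

\emph{Large $\bfz$.} Consider a shell $|\bfz|\asymp\zeta\gg Z$, which at $p$ means
$|\bfz|=\zeta$. By (A), all but at most $b-1$ of the $|L_k(\bfz)|$ are
$\gg\zeta$. Since $|t|^{-2/3}$ is locally integrable, the integral of
$\Omega^{4/3}$ over the shell is $O((\Lam\zeta)^{-4b/3}\zeta^b)$. The fourth
moment in Lemma \ref{airy} gives, uniformly in $\mu$,
\[
\iint_{|s|,|t|\leq1}|A_v(T\lam,\mu+\lam st)|^4\d s\d t
\ll\Lam^\eps\int_{|s|\leq1}\min(1,\Lam^{-2}|s|^{-1})\d s\ll\Lam^{-2+\eps}.
\]
We use this for each pair $(z_l,z_{h+l})$. The integral of $\Psi^4$ over the
shell is then $O(\zeta^{b-2h}\Lam^{-2h+\eps})$. By H\"older's inequality the
shell contributes
\[
\ll\Lam^{-b-h/2+\eps}\zeta^{-h/2}\ll\Lam^{-(m-1)/3-\kappa h/2+\eps}.
\]
There are $O(\log\Lam)$ shells, and $\kappa h/2\geq\gamma m+1$. So this part is
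acceptable.

\emph{Small $\bfz$.} For each coordinate $u_j$ of $(\bfx,\bfy)$, split $W_j$ into
blocks of sizes $\tau_j>K_vZ$ and a remainder supported in $|u_j|\ll Z$. For the
remainder put $\tau_j=Z$. This decomposes the integral into $O(\Lam^\eps)$
pieces. Let $J$ be one of them, and put
\[
\tau=\max_j\tau_j,\qquad \Theta=\prod_j(\tau_j/Z).
\]

Suppose that $\tau<\Lam^{-1/10}$. Then $|\lam\nabla G|\ll\Lam^{4/5}$ on the
support. Choose $i$ with $|\mu_i|=|\bfmu|\geq\Lam^{9/10}$. At $\infty$ the
amplitude varies on scales $\gg Z$, and integration by parts in $u_i$ gives
$J\ll\Lam^{-m}$. At $p$, translate $u_i$ by elements of size at most
$p/|\bfmu|\leq\Lam^{-2/5}\leq Z$. This preserves the domain and
$\psi_p(\lam G)$, so $J=0$.

Suppose next that $\tau\geq\Lam^{-1/10}$. We bound $J$ in two ways. First apply
Lemma \ref{stat} to the variables carrying blocks, and integrate trivially over
all the others. Since $\Lam Z^3\geq1$, this gives
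\begin{equation}\label{bd1}
J\ll Z^m\Theta^{-1/2}.
\end{equation}
Secondly, fix $(\bfx,\bfy)$. By (B) and the Nullstellensatz, some minor of
$M(\bfx,\bfy)$ of order $h/2$ has size $\gg\tau^{h/2}$, uniformly in $v$. Apply
(\ref{planch}) to the corresponding coordinates of $\bfz'$ and $\bfz''$. This is
possible because no other term of $G$ links these two groups of variables.
Integrating trivially over the rest, we obtain
\begin{equation}\label{bd2}
J\ll Z^m\Theta\,(\Lam\tau Z^2)^{-h/4}\ll Z^m\Theta\Lam^{-h/20}.
\end{equation}
The geometric mean of (\ref{bd1}) and (\ref{bd2}) with weights $2/3$ and $1/3$ is
\[
J\ll Z^m\Lam^{-h/60}\leq\Lam^{-m/3-h/100},
\]
which is acceptable.
\end{proof}

\section{Major arc analysis}
For $\alpha=a/q+\lam P^{-3}$, Poisson summation gives
\begin{equation}\label{poisson}
S(\alpha)=P^m\sum_{\bfc\in\Z^m}I_\infty(\lam,-P\bfc/q)
\prod_{p\mid q}I_p(a/q,\bfc/q).
\end{equation}
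Let $V=V(q,a,\lam)$ be the term with $\bfc=\mathbf0$. By Lemma \ref{pure},
\begin{equation}\label{V}
V\ll P^mR^{-m/3+\eps}.
\end{equation}
The triples $(q,a\bmod q,\lam)$ with $R\leq Y$ have total measure $O(Y^2)$. We
use this whenever we extend sums and integrals beyond the major arcs.

\begin{lemma}\label{major}
On $\grM$ one has $S(\alpha)-V\ll P^{2m/3-\gamma m/2}$. If $R<P^{1-\eta}$, then
$S(\alpha)-V\ll P^{-m}$.
\end{lemma}
\begin{proof}
By integration by parts, the terms of (\ref{poisson}) with
$|\bfc|>RP^{\eta-1}$ contribute $O(P^{-m})$. This proves the second claim. It
remains to consider $R\geq P^{1-\eta}$ and $0<|\bfc|\leq P^{2\eta}$.

Let $\Lam_v$ and $\bfmu_v$ be the parameters of the local factors in
(\ref{poisson}), so that $\prod\Lam_v=R$. For $p\mid q$ we have
$\Lam_p/|\bfmu_p|=|\bfc|_p^{-1}\geq1$, and the product of these numbers is at most
$P^{2\eta}$. Also $\Lam_\infty/|\bfmu_\infty|\leq R/P\leq P^\eta$. Hence the
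product of $\Lam_v$ over the places with $|\bfmu_v|<\Lam_v^{9/10}$ is at most
$P^{30\eta}$. By Lemma \ref{local}, the total contribution is
\[
\ll P^{m+2\eta m}R^{-m/3+2}(RP^{-30\eta})^{-\gamma m}
\ll P^{2m/3-\gamma m/2}.\qedhere
\]
\end{proof}

For $\bfxi=(\xi_1,\xi_2)$ and $\bfX=(\bfu,\bfu',t_1,t_2)$ define
\begin{align*}
\Phi_\infty(\bfxi)&=\int_\R\int_{\R^n}w(\bfX)
e(\lam F(\bfX)-\xi_1t_1-\xi_2t_2)\d\bfX\d\lam,\\
\Phi_p(\bfxi)&=\sum_{\lam\in\Q_p/\Z_p}I_p(\lam)^2A_p(\lam,\xi_1)A_p(\lam,\xi_2).
\end{align*}

\begin{lemma}\label{reduce}
If $w$ is smooth and supported in $|\bfX|\leq1/2$, then
\[
N_w(P)=P^{n-3}\Big(\sum_{\bfxi\in\Q^2}\Phi_\infty(P\bfxi)\prod_p\Phi_p(\bfxi)
+O(P^{-\nu})\Big).
\]
\end{lemma}
\begin{proof}
We may take $w$ to be a product weight. Then
$N_w(P)=\int_0^1SS'f_1f_2\d\alpha$, where $S,S'$ belong to the two copies of $G$,
and $f_1,f_2\ll P$ are the sums over $t_1,t_2$. By Lemmas \ref{minor} and
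\ref{major} and (\ref{V}), we may discard the minor arcs, replace $SS'$ by $VV'$,
and then extend to all triples $(q,a,\lam)$. The error is
\[
\ll P^{4m/3+4}\big(P^{-2\delta_0m}+P^{\eta m-\gamma m/2}+P^{-2\eta m/3}\big)
\ll P^{4m/3-1}=P^{n-3-\nu}.
\]
Now apply Poisson summation to $f_1$ and $f_2$, and write $\xi_i=c_i/q$ for the
frequencies. By Lemma \ref{airy} we may let $\xi_i$ run over all of $\Q$. The
whole expression converges absolutely, since
$\sum_c|A_\infty(\lam,Pc/q)|\ll R$. Finally, the sum over
$a/q\in\Q/\Z=\bigoplus_p\Q_p/\Z_p$ factorises.
\end{proof}

\section{Singular series}
Since the phases are odd, $I_p$ and $A_p$ are real. Hence
$\Phi_p(\theta,\theta)\geq0$ for $\theta\in\Q_p$. For $\bfxi\in\Z_p^2$ the number
$\Phi_p(\bfxi)$ is the local density $\sigma_p$. We have
$1\leq\sigma_p\leq1+O(p^{-2})$ and $\grS=\prod\sigma_p$. Scaling the variables
shows that $I_p(\omega^3\lam)=I_p(\lam)$ and
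$\Phi_p(\omega\bfxi)=\Phi_p(\bfxi)$ for $\omega\in\Z_p^\times$.

At any place, and for $\bfxi\neq\mathbf0$, we write
\[
\Xi=\max(1,|\bfxi|),\qquad \Delta=|\xi_1^3-\xi_2^3|/|\bfxi|^3.
\]

\begin{lemma}\label{padic}
One has $\Phi_p(\bfxi)\ll\Xi^{1-\nu}$. If $\Delta\neq0$, then also
$\Phi_p(\bfxi)\ll\Xi^{2-m}\Delta^{-2m}$.
\end{lemma}
\begin{proof}
Only terms with $\Lam\geq\Xi$ contribute. Lemma \ref{pure} therefore gives the
first bound, and also the second when $\Xi\leq p^2$. Assume that
$|\xi_1|=\Xi\geq p^3$, and put $\rho=p^2/(\Xi\Delta)\leq\Xi^{-1/3}\Delta^{-1}$. If
$\rho>1$, the second bound follows from the first. So let $\rho\leq1$.

We have
\[
\Phi_p(\bfxi)=\int_{\Z_p^2}\sigma(t_1^3+t_2^3)\psi_p(\bfxi\cdot\bft)\d\bft,
\qquad \sigma(k)=\sum_\lam I_p(\lam)^2\psi_p(\lam k),
\]
and $\sigma$ is invariant under multiplication by cubes of units. Consider the
region $|\bft|>\rho$. Averaging over dilations by $1+p\Z_p$ restricts it to
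$|\bfxi\cdot\bft|\leq p$. This means that $t_1=-\xi_2t_2/\xi_1+s$ with
$|s|\leq p/\Xi$ and $|t_2|\geq p\rho$. As $s$ varies, $t_1^3+t_2^3$ changes by a
factor in $1+p^2\Z_p$, which is a cube. So the integral over $s$ vanishes.

In the region $|\bft|\leq\rho$ we open the sum over $\lam$. The integral over
$t_1$ vanishes unless $|\lam|\rho^2\geq\Xi$. Hence
\[
\Phi_p(\bfxi)\ll(\Xi\rho^{-2})^{1-\nu}\leq(\Xi^{5/3}\Delta^2)^{1-\nu}
\leq\Xi^{2-m}\Delta^{-2m}.\qedhere
\]
\end{proof}

Let $\gra$ be the non-negative multiplicative function with
$\gra(p^j)=\Phi_p(p^{-j},p^{-j})/\sigma_p$. For coprime $c,q$ we then have
$\prod_p\Phi_p(c/q,c/q)=\grS\,\gra(q)$. Put $s_0=\nu-1/3=(n-3)/3$ and
\[
D(s)=\sum_{\substack{c,q\geq1\\(c,q)=1}}\gra(q)\Big(\frac qc\Big)^s.
\]

\begin{lemma}\label{series}
The series $D(s)$ converges absolutely for $2\leq\Re s<s_0$. One has
$D(s)=\zeta(s)\zeta(3\nu-3s)U(s)$, where $U$ is holomorphic and bounded for
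$2\leq\Re s\leq s_0+1/7$, and $U(s_0)>0$.
\end{lemma}
\begin{proof}
The sum of $A_p(\lam,\theta)^2$ over the classes $\lam$ with $|\lam|=p^i$ depends
only on $|\theta|=p^j$. By Parseval's identity in $\theta$, it is at most
$p^i/\varphi(p^j)\leq2p^{i-j}$. Lemma \ref{pure} now gives
$\gra(p^j)\ll p^{-j\nu}$ in all cases, and $\gra(p^j)\ll p^{-j\nu-2}$ if $p$ is
good and $3\nmid j$.

For good $p$, orthogonality gives
\[
\sum_{|\lam|=p^3}A_p(\lam,p^{-3})^2=p^{-3}
\sum_{\substack{t_1,t_2\bmod p^3\\p^3\mid t_1^3+t_2^3}}
e\Big(\frac{t_1+t_2}{p^3}\Big)=1-\frac1p.
\]
Indeed, the non-units contribute zero. The units satisfy $t_1\equiv-\omega t_2$
with $\omega^3\equiv1$, and the resulting Ramanujan sum vanishes unless
$\omega\equiv1$. Thus $\gra(p^3)=p^{-3\nu}(1+O(1/p))$.

Put $Y=p^{s-\nu}$, so that $|Y|\leq p^{-4/21}$ in the larger strip. Every Euler
factor of $D(s)/\zeta(s)$ converges there, and for good $p$ it equals
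\[
1+(1-p^{-s})\sum_{j\geq1}\gra(p^j)p^{js}=1+Y^3+O(p^{-8/7}).
\]
After multiplication by $1-Y^3$ the product over $p$ converges absolutely and
uniformly. Each factor is positive at $s=s_0$.
\end{proof}

We can now define the secondary singular series
\begin{equation}\label{defS}
\grS'=\tfrac13\,\grS\,\zeta(s_0)U(s_0)>0.
\end{equation}

\section{Singular integral}
Put $g_w(\theta)=\Phi_\infty(\theta,\theta)$, so that $\grJ(w)=g_w(0)$. The
secondary singular integral is
\begin{equation}\label{defJ}
\grJ'(w)=\int_\R g_w(\theta)|\theta|^{s_0-1}\d\theta.
\end{equation}
For $\rho>0$ a change of variables gives
\begin{equation}\label{scale}
g_{w(\cdot/\rho)}(\theta)=\rho^{n-3}g_w(\rho\theta).
\end{equation}

\begin{lemma}\label{real}
Let $w$ be smooth and supported in $1/8\leq\|\bfX\|_2\leq1/2$. Then both bounds
of Lemma \ref{padic} hold for $\Phi_\infty$. Moreover, for each $j\geq0$,
\[
\Big(\theta\frac{\d}{\d\theta}\Big)^jg_w(\theta)\ll_j(1+|\theta|)^{-\nu}.
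\]
\end{lemma}
\begin{proof}
First consider a product weight. If $\Xi$ is large, the range $|\lam|\leq\Xi/10$
is negligible by integration by parts in $t_1$ or $t_2$. By Lemma \ref{pure} the
remaining range contributes $O(\Xi^{1-\nu})$. We also have
$A_\infty(\lam,\theta)\ll|\theta|^{-1/2}$. This follows from the first derivative
test where $|3\lam t^2|\leq|\theta|/2$, and from the second derivative test
elsewhere. Hence $g_w(\theta)\ll(1+|\theta|)^{-\nu}$. These bounds extend to $w$
by linearity.

As $w$ vanishes near the origin, $\Phi_\infty(\bfxi)$ is the integral of
$w(\bfX)e(-\bfxi\cdot\bft)$ against the Leray measure on the smooth part of
$F=0$. Differentiating (\ref{scale}) at $\rho=1$ shows that
$\theta g_w'(\theta)=g_{w_1}(\theta)$ with $w_1=-\bfX\cdot\nabla w-(n-3)w$. This
gives the bounds for the derivatives.

Finally, suppose that at some point of the support the gradient of
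$\bfxi\cdot\bft/|\bfxi|$ along $F=0$ has small length $\beta$. Then
$(\mathbf0,\mathbf0,\bfxi)/|\bfxi|$ is within $O(\beta)$ of $c\nabla F$ for some
$|c|\asymp1$. So $\nabla G(\bfu)$ and $\nabla G(\bfu')$ are $O(\beta)$. It follows
that $|\bft|\asymp1$ and $t_1^3+t_2^3\ll\beta$. Therefore $t_1^2-t_2^2\ll\beta$,
and hence $\Delta\ll\beta$. The gradient is thus $\gg\Delta$ throughout the
support. Integrating by parts $m$ times gives
$\Phi_\infty(\bfxi)\ll(\Xi\Delta^2)^{-m}$.
\end{proof}

\section{Proof of the main theorems}
\begin{proof}[Proof of Theorem \ref{thm3}]
After rescaling we may use a product weight. The sum in question is
$\int_0^1S(\alpha)e(-\alpha k)\d\alpha$. By Lemmas \ref{minor} and \ref{major} we
may restrict to $\grM$ and replace $S$ by $V$. By (\ref{V}), extending to all
$(q,a,\lam)$ costs $O(P^{m-3}P^{(1+\eta)(3-m/3)})$, which is acceptable. The
completed expression is the main term.
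\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
First let $w$ be as in Lemma \ref{real}. We evaluate the sum in
Lemma \ref{reduce}. The term $\bfxi=\mathbf0$ is $\grS\,\grJ(w)$. Write the other
$\bfxi$ as $\bfc/q$ in lowest terms. The product of the parameters $\Xi$ over all
places is then $Y=\max(q,P|\bfc|)\geq P$. There are $O(Y_0^3)$ vectors $\bfxi$
with $Y\leq Y_0$.

Suppose that $c_1\neq c_2$. The first bounds in Lemmas \ref{padic} and \ref{real}
show that the summand is $O(Y^{2-\nu})$. So the terms with $Y>P^{1.01}$
contribute $O(P^{-\nu})$. For the remaining terms we have $|\bfc|\leq P^{0.01}$.
The product of the parameters $\Delta$ over $\infty$ and the primes dividing $q$
is at least $|\bfc|^{-3}$. By the second bounds, the summand is
$O(P^{3-m+0.06m})$. These terms also contribute $O(P^{-\nu})$.

It remains to treat $c_1=c_2\neq0$. By Lemma \ref{real}, the function
$\widetilde g(s)=\int_\R g_w(\theta)|\theta|^{s-1}\d\theta$ is holomorphic for
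$0<\Re s<\nu$ and decays rapidly on vertical lines. Mellin inversion gives
\[
\grS\sum_{q\geq1}\gra(q)\sum_{\substack{c\neq0\\(c,q)=1}}g_w(Pc/q)
=\frac{\grS}{2\pi i}\int_{(2)}\widetilde g(s)D(s)P^{-s}\d s.
\]
Using Lemma \ref{series}, we move the line of integration to
$\Re s=s_0+1/7$. We cross only the pole of $\zeta(3\nu-3s)$ at $s_0$, which has
residue $-1/3$. The result is
\[
\grS'\grJ'(w)P^{-s_0}+O(P^{-s_0-1/7}).
\]
Since $n-3=3s_0$, this proves (\ref{main}) for our $w$. The formula holds
trivially for $0<P\leq1$ as well.

A Schwartz function can be written, away from the origin, as
$\sum_{j\in\Z}w_j(2^{-j}\bfX)$. Here each $w_j$ is as in Lemma \ref{real}, with
derivatives $O_N(\min(1,2^{-jN}))$ for every $N$. We apply (\ref{main}) to $w_j$
and $2^jP$, and sum over $j$. By (\ref{scale}) and Lemma \ref{real}, all sums and
integrals converge absolutely. The origin contributes $O(1)$. This proves
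(\ref{main}) in general.

The Gaussian is an even product weight, so the corresponding $I_\infty$ and
$A_\infty$ are real. Then
\[
g_w(\theta)=\int_\R I_\infty(\lam)^2A_\infty(\lam,-\theta)^2\d\lam>0,
\]
because the integrand is positive near $\lam=0$. Hence $\grJ(w)$ and $\grJ'(w)$
are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For the Gaussian weight and $\Re z>n-3$ we have
\[
\int_0^\infty(N_w(P)-1)P^{-z-1}\d P
=\pi^{-z/2}\Gamma(z/2)\zeta(z)Z_X\Big(\frac z{n-3}\Big).
\]
By Theorem \ref{thm1} the left side continues to $\Re z>2s_0-1/7$. Its only poles
there are simple poles at $3s_0$ and $2s_0$, with positive residues. The factor
in front of $Z_X$ is holomorphic and non-zero in this region, and positive on
the real axis. This proves the assertions about $Z_X$.

Now take $w(\bfX)=\phi(\|\bfX\|_2^{n-3})$ and $P=B^{1/(n-3)}$. By M\"obius
inversion, the sum in the theorem is $\frac12\sum_{l\geq1}\mu(l)N_w(P/l)$. As $w$
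vanishes near the origin, (\ref{main}) holds for all $P>0$. We obtain
$C_1B+C_2B^{2/3}+O(B^{2/3-\delta})$ for some constants $C_1,C_2$. The integral of
our sum against $B^{-s-1}\d B$ is $\widetilde\phi(s)Z_X(s)$. Comparing residues
identifies $C_1$ and $C_2$.
\end{proof}

\section{Diagonal forms}
We finish by proving Theorem \ref{thm4}. In this section $A_v$ is defined with
$t^d$ in place of $t^3$, and with the weight $e^{-\pi t^2}$ at $\infty$. Put
$A(q,a,c)=\prod_{p\mid q}A_p(a/q,c/q)$. We have $N_w(P)=\int_0^1|f|^n\d\alpha$,
where for $\alpha=a/q+\lam P^{-d}$
\[
f(\alpha)=\sum_{t\in\Z}e^{-\pi t^2/P^2}e(\alpha t^d)
=P\sum_{c\in\Z}A(q,a,c)A_\infty(\lam,-Pc/q).
\]
Write $f=V+V^*$, where $V$ is the term $c=0$. The classical estimates
\cite[Chapter 4]{Vau} give $A_v(\lam,0)\ll\Lam^{-1/d}$, so that
$V\ll PR^{-1/d+\eps}$. For $p\nmid d$ they also give $A_p(\lam,0)\ll p^{-1/2}$ if
$\Lam=p$, and $A_p(\lam,0)=1/p$ if $p^2\leq\Lam\leq p^d$.

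Let $\grM$ now be the union of the arcs with $R\leq P^{5/4}$, which are disjoint.
We discard the minor arcs by positivity. The convexity of $t\mapsto t^k$, applied
to $|f|^2$ and $|V|^2$, then gives
\begin{equation}\label{convex}
N_w(P)\geq\int_\grM|V|^n+n\,\Re\int_\grM|V|^{n-2}\overline VV^*
+k\int_\grM|V|^{n-2}|V^*|^2.
\end{equation}
Since $V^*\ll P$, we can extend the first two integrals to all $(q,a,\lam)$ with
an error $O(P^{n-d}P^{\frac54(3-(n-1)/d)})$. For large $n$ this is
$O(P^{n-d-n/d})$. The first integral becomes $\grS\,\grJ(w)P^{n-d}$.

As in Lemma \ref{reduce}, the second integral becomes
\begin{equation}\label{linear}
P^{n-d}\sum_{\theta\in\Q^\times}g_\infty(-P\theta)\prod_pg_p(\theta),
\end{equation}
where
\[
g_v(\theta)=\int_{\Q_v}|A_v(\lam,0)|^{n-2}\overline{A_v(\lam,0)}
A_v(\lam,\theta)\d\lam.
\]
This is the integral of $\psi_v(\theta X_1)$ against the weighted Leray measure
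on $F=0$. The function $X_1$ has no critical point on $F=0$ away from the origin,
and this remains true modulo any $p\nmid d$. At $\infty$, integration by parts on
dyadic shells therefore gives $g_\infty(\theta)\ll(1+|\theta|)^{d-n}$.

At $p$, the primitive vectors contribute nothing if $p\nmid d$ and
$|\theta|\geq p^2$, or if $p\mid d$ and $|\theta|$ is large. In these cases
$g_p(\theta)=p^{d-n}g_p(p\theta)$. If $|\theta|=p$, then only $|\lam|\geq p$
contributes, and the estimates above give $g_p(\theta)\ll p^{d-n/2}$. So
$g_v(\theta)\ll\max(1,|\theta|)^{d-n/2}$ at every place, and
$g_p(\theta)=1+O(p^{-2})$ for $\theta\in\Z_p$. The summand in (\ref{linear}) at
$\theta=c/q$ is thus $O(\max(q,P|c|)^{d+1-n/2})$. Hence (\ref{linear}) is
$O(P^{n/2+3})$, which is again $O(P^{n-d-n/d})$ for large $n$.

It remains to bound the third integral in (\ref{convex}) from below. Let $K$ be a
large constant, and take $q=p^d$ with $K\leq P/q\leq2K$. Regard
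$A_c=A(q,\cdot,c)$ as a vector indexed by the reduced residues $a$. If $p\nmid c$,
then $A(q,a,c)$ vanishes for $p\mid a$. So for $p\nmid cc'$ we have
\[
\langle A_c,A_{c'}\rangle=\frac1q
\sum_{\substack{x,y\bmod q\\x^d\equiv y^d}}e\Big(\frac{cx-c'y}q\Big).
\]
Evaluating this as in Lemma \ref{series}, we find that $\|A_c\|_2^2=1-1/p$ and
$\langle A_1,A_{-1}\rangle\geq0$. Thus $\|A_1+A_{-1}\|_2\geq1$. If $p\mid c$ and
$c\neq0$, then trivially $\|A_c\|_2\leq q^{1/2}\leq|c|^{d/2}$. For $|\lam|\leq1$
we also have
\[
A_\infty(\lam,\mu)=e^{-\pi\mu^2}+O\big(|\lam|(1+|\mu|)^{-d-2}\big).
\]
Choose first $K$ large and then $\lam_0>0$ small. For $|\lam|\leq\lam_0$ the terms
$c=\pm1$ dominate, so that $\sum_a|V^*|^2\gg P^2$. In the same range
$|V|\gg P/p$. Each of our primes therefore contributes
\[
\gg P^{-d}(P/p)^{n-2}P^2\gg P^{n-d-(n-2)/d}.
\]
There are $\gg P^{1/d}/\log P$ such primes, and Theorem \ref{thm4} follows.\qed

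\end{document}
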